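\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Zp}{\mathbb Z[1/p]}
\newcommand{\C}{\mathbb C}
\newcommand{\z}{\mathfrak z}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\HH}{\mathcal H}
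\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathbf G}
\newcommand{\WW}{\mathbb W}
\newcommand{\MM}{\mathbb M}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title{Twisted Doubling $\gamma$-Factors over the Integral Bernstein Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct and classify generalized Speh representations in algebraic families, and we prove the functional equation of the twisted doubling method for all smooth representations of a classical group. This leads to a normalized, invertible $\gamma$-factor with coefficients in the integral Bernstein centers. For symplectic and split orthogonal groups it interpolates the $\gamma$-factors of Cai-Friedberg-Kaplan. The representation of the classical group need not be generic, and only the residue characteristic is inverted.
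\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a classical group over a finite extension $F$ of $\mathbb Q_p$. Much of the arithmetic of an irreducible complex representation $\pi$ of $G$ is recorded by the factors $\gamma(s,\pi\times\tau,\psi)$, where $\tau$ runs over the generic representations of the groups $\GL_k$. The Rankin-Selberg and Langlands-Shahidi methods define these factors when $\pi$ is generic. The twisted doubling method of Cai-Friedberg-Ginzburg-Kaplan (\cite{CFGK}, \cite{CFK}, \cite{Cai}, \cite{GoKa}) applies to every $\pi$. Its input on the general linear side is not $\tau$ itself, but a generalized Speh representation $\theta$ of $\GL_{kn}$ built from $\tau$, where $n$ is the rank of the space on which $G$ acts.

To study congruences one needs these factors for representations over $\Zp$-algebras. For general linear groups they were constructed by Moss (\cite{Moss1}, \cite{Moss2}), and they enter the proof of the local Langlands correspondence in families by Helm-Moss \cite{HM}. For classical groups, Girsch treated $k=1$ in \cite{G1} and arbitrary $k$ in \cite{G2}. More recently Girsch-Kurinczuk \cite{GK} obtained normalized $\gamma$-factors in families by the Langlands-Shahidi method. Their factors are attached to co-Whittaker families, so they interpolate the factors of generic representations. They note that the doubling factors in families still lack a normalization compatible with local Langlands.

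We recall the results of \cite{G2}, which are our starting point. Let $R=\mathbb Z[p^{-1/2},\mu_{p^\infty}]$ and let $A,B$ be noetherian $R$-algebras. For a commutative ring $C$, let $S_C\subseteq C[X^{\pm1}]$ be the set of Laurent polynomials whose two extreme coefficients are units, and put
$$C\langle X\rangle=S_C^{-1}C[X^{\pm1}].$$
Suppose that we are given a family $\theta$ over $B$ of type $(k,n)$, which means that it has the degeneracy properties of a Speh representation. Girsch defines zeta integrals for sections $f$ of an induced representation $I(X,\theta)$ and matrix coefficients of an $A[G]$-module $\pi$. He proves that they are rational if $\widetilde\pi$ is admissible and finitely generated. If moreover the canonical pairing of $\pi$ and $\widetilde\pi$ is surjective and generates all invariant pairings over $A\otimes_RB$, he proves a functional equation with respect to an intertwining operator $\MM$. It involves an unnormalized factor $\Gamma\in(A\otimes_RB)\langle X\rangle$. The construction of Speh representations in families and the normalization of $\MM$ are left open there.

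We solve both problems and remove the conditions on $\pi$. Let $\z_r(G,B)$ be the center of the category of smooth $B[G]$-modules of depth at most $r$, and put $\z_r(G)=\z_r(G,\Zp)$. To a vector $v$ in a smooth $B[G]$-module $V$ we attach a Laurent series $Z(X,f,v)$ with coefficients in $V$. Pairing it with linear forms gives the integrals of \cite{G2}. In our first result $p$ is arbitrary, and $G$ is any symplectic, orthogonal, unitary or quaternionic unitary group. This includes the odd orthogonal groups, which are not treated in \cite{G2}.

\begin{mainthm}[Theorems \ref{rat} and \ref{fe}]\label{A}
Let $\theta$ be of type $(k,n)$ over $B$ and let $r\geq0$. There are $\mathcal P\in S_{\z_r(G,B)}$ and a unique $\Gamma(X,\theta)\in\z_r(G,B)\langle X\rangle$ such that
$$\mathcal P\cdot Z(X,f,v)\in V[X^{\pm1}],\qquad Z(X^{-1},\MM f,v)=\Gamma(X,\theta)Z(X,f,v)$$
for every smooth $B[G]$-module $V$ of depth at most $r$, every $v\in V$ and every $f\in I(X,\theta)$. Moreover, $\Gamma(X,\theta)$ is a unit.
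\end{mainthm}

Every smooth module is the union of its submodules of bounded depth, so there is no restriction on $V$.

For the next two results we exclude the quaternionic case. Let $E$ be the quadratic extension defining $G$ if $G$ is unitary, and $E=F$ otherwise. Let $\ZZ$ be the center of the category of smooth $R[\GL_k(E)]$-modules and $\ZZ_r$ its factor of depth at most $r$. A module $\tau$ of type $(k,1)$ is a finitely generated admissible $B[\GL_k(E)]$-module whose Whittaker coinvariants are free of rank one. Co-Whittaker modules are examples. The center acts on these coinvariants through a homomorphism $\alpha_\tau\colon\ZZ\to B$.

\begin{mainthm}[Theorem \ref{speh}]\label{B}
Every $\theta$ of type $(k,n)$ over $B$ determines an $R$-algebra homomorphism $\alpha_\theta\colon\ZZ\to B$ factoring through some $\ZZ_r$, and every such homomorphism occurs. We have $\alpha_\theta=\alpha_{\theta'}$ if and only if there are maps $\theta\leftarrow\theta''\to\theta'$ of modules of type $(k,n)$ which are bijective on the degenerate Whittaker coinvariants.
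\end{mainthm}

We call $\theta$ a \emph{Speh family} of $\tau$ if $\alpha_\theta=\alpha_\tau$. Thus every $\tau$ has a Speh family, and every module of type $(k,n)$ is one.

\begin{mainthm}[Theorem \ref{gamma}]\label{Cthm}
Let $\mathbf i=-1\in G$. There are units $c(X)\in\ZZ_r\langle X\rangle$ and
$$\gamma(X,\psi)\in(\z_r(G)\otimes\ZZ_r)\langle X\rangle$$
with the following properties.
\begin{enumerate}
\item Let $\tau$ be of type $(k,1)$ over $B$ with Speh family $\theta$, and let $V$ be a smooth $B[G]$-module. If $\tau$ and $V$ have depth at most $r$, then the normalized operator $\MM^*=\alpha_\tau(c)\MM$ satisfies
$$Z(X^{-1},\MM^*f,\mathbf i^kv)=(1\otimes\alpha_\tau)(\gamma(X,\psi))\,Z(X,f,v)$$
for all $f\in I(X,\theta)$ and $v\in V$.
\item Let $G$ be symplectic or split orthogonal. Let $\pi$ and $\tau$ be irreducible complex representations of $G$ and $\GL_k(F)$ of depth at most $r$, with $\tau$ generic. Then the specialization of $\gamma(X,\psi)$ at $(\pi,\tau)$ and $X=q^{1/2-s}$ is the factor $\gamma(s,\pi\times\tau,\psi)$ of Cai-Friedberg-Kaplan. This property determines $\gamma(X,\psi)$.
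\end{enumerate}
\end{mainthm}

In particular we obtain $\gamma$-factors of pairs for all irreducible representations of $G$ modulo any prime $\ell\neq p$, compatibly with reduction (Corollary \ref{modl}). For unitary and non-split orthogonal groups we normalize in the same way, by prescribing the value at the trivial representation of $G$, but we do not compare the result with the factors of Langlands parameters. For quaternionic groups we prove only Theorem \ref{A}.

We now describe the proofs. For Theorem \ref{A} we use the orbit filtration of \cite{Cai}, \cite{GoKa} and \cite{G2}, but we do not pair it with a representation of $G$. The finiteness theorem of Dat-Helm-Kurinczuk-Moss \cite{DHKM} shows that the twisted Jacquet module of $I(X,\theta)$ becomes the regular representation of $G\times G$ after localization. Hence $\MM$ acts on it through the Bernstein center. Over $\C$, the view of a $\gamma$-factor as a central element goes back to Braverman-Kazhdan \cite{BK}. To invert $\MM$ we adapt Dat's use of valuations on the coefficient field \cite{Dat05}.

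Theorem \ref{B} is an integral counterpart, for rectangular partitions, of the description of degenerate representations in characteristic zero by Girsch-Helm \cite{GH}. We compare two degenerate Whittaker models by root exchange, as Gomez-Gourevitch-Sahi \cite{GGS} and Lapid-Mao \cite{LM} do over $\C$. We then cut out the universal Speh family inside a finite sum of complex representations, by asking its Whittaker functions to have integral values. The idea of descending a family through its Whittaker functions appears in \cite{HM}. The main point is that there are enough integral functions (Proposition \ref{sub}), which we deduce from the Kirillov model of Matringe-Moss \cite{MM}.

\section{Notation and Conventions}

Let $\varpi$ be a uniformizer of $F$. We fix a division algebra $D$ with center $E$ and an involution, of one of three kinds: $D=E=F$ with the identity, $D=E$ a quadratic extension of $F$ with its conjugation, or $D$ a quaternion algebra over $E=F$ with its canonical involution. We write $q$ and $\val$ for the residue cardinality and the valuation of $E$, and $\Nrd$ and $\Trd$ for reduced norms and traces. Put $d=\val\Nrd_D(\varpi)>0$.

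The ring $R_0=\mathbb Z[1/p,\mu_{p^\infty}]\subseteq\C$ is a Dedekind domain, since every prime $\ell\ne p$ is unramified and finitely decomposed in it. Hence $R=R_0[\sqrt p]\subseteq\C$ is noetherian. The letter $B$ always denotes a noetherian $R$-algebra. Unadorned tensor products of rings are over $\Zp$. We fix a nontrivial character $\psi_F\colon F\to R_0^\times$ and put $\psi=\psi_F\circ\operatorname{tr}_{E/F}$. Haar measures give open pro-$p$ subgroups a volume in $p^{\mathbb Z/2}$.

All representations are smooth. We write $i_Q$ and $r_Q$ for the normalized parabolic functors, and $V_{N,\xi}$ for the coinvariants under a character $\xi$ of a unipotent group $N$. This functor is exact and commutes with base change. We use two standard facts about $\ell$-sheaves, for which we refer to \cite{BZ76} and, for general coefficients, to \cite[\S\S3.3--3.4]{G2}. Sections always have compact support.
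\begin{itemize}
\item[(S1)] Suppose that $N$ acts on a sheaf on $\mathbb X$ and that the fibers of a continuous surjection $\mathbb X\to\mathbb Y$ are the $N$-orbits. Then the $(N,\xi)$-coinvariants of the sections are the sections of a sheaf on $\mathbb Y$. Its stalk at the image of $x$ consists of the $(\operatorname{Stab}_N(x),\xi)$-coinvariants of the stalk at $x$.
\item[(S2)] A smooth $R$-representation of a finite-dimensional $F$-vector space consists of the sections of a sheaf on the dual space, whose stalks are the twisted coinvariants. If these vanish for all nontrivial characters, then the action is trivial.
\end{itemize}

Let $C$ be a commutative ring. We say that a unit $y$ of a $C$-algebra is \emph{bounded} over $C$ if $y$ and $y^{-1}$ are integral over $C$. This holds if and only if $T(y)=0$ for some $T\in S_C$: if $T_1$ and $T_2$ are nonconstant monic polynomials annihilating $y$ and $y^{-1}$, take $T=T_1(X)+T_2(X^{-1})$. Products of commuting bounded elements are bounded, and so is a unit with a nonzero power that is bounded.

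For a $C$-module $V$ we put $V\langle X\rangle=S_C^{-1}V[X^{\pm1}]$. Elements of $S_C$ act bijectively on the Laurent series $V((X))$ and $V((X^{-1}))$, so $V\langle X\rangle$ embeds in both.

\section{Background in Representation Theory}

In this section $\GG$ is the group of $F$-points of a connected reductive group or of an orthogonal group. In the second case a parabolic subgroup is the stabilizer of an isotropic flag.

\subsection{The Bernstein Center}
For a $\Zp$-algebra $C$, let $\z(\GG,C)$ be the center of the category of smooth $C[\GG]$-modules. For connected $\GG$, the projection to depth at most $r$ is an idempotent $e_r\in\z(\GG,\Zp)$ by \cite[Appendix A]{Dat09}. Every vector is fixed by some $e_r$. For each $r$ there is an open pro-$p$ subgroup $K$ such that every module of depth at most $r$ is generated by its $K$-fixed vectors. For an orthogonal group, the $\GG$-invariant elements of $\z(\GG^\circ,C)$ belong to $\z(\GG,C)$. This applies to $e_r$, and the same statements hold.

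Let $\HH_C(\GG,K)$ be the Hecke algebra, with unit $e_K$. For $K$ as above, Morita equivalence identifies $\z_r(\GG,C)=e_r\z(\GG,C)$ with the center of $e_r\HH_C(\GG,K)$.

We also recall Bernstein's consequence of the Cartan decomposition (see \cite[II.2--II.3]{Vig}). If $\GG$ is connected, there are arbitrarily small $K$ such that
\begin{equation}\label{cartan}
\HH_{\Zp}(\GG,K)=\sum_{i,j}x_i\,\mathcal C\,y_j.
\end{equation}
Here the sum is finite, and the ring $\mathcal C$ is generated by finitely many commuting elements $e_Kbe_K$, where $b$ is the value at $\varpi$ of a dominant cocharacter. On an admissible representation over a field, the nonzero eigenvalues of $e_Kbe_K$ are eigenvalues of $b$ on the unnormalized Jacquet module for the unipotent group contracted by $b$.

\subsection{Finiteness Results}
\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.5]{DHKM}}]\label{dhkm}
Let $\GG$ be connected. For $\ell\neq p$, every finitely generated smooth $\mathbb Z_\ell[\GG]$-module is admissible over $\z(\GG,\mathbb Z_\ell)$. Over a noetherian $\Zp$-algebra, parabolic induction preserves finite generation and Jacquet functors preserve admissibility.
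\end{theorem}

We need the following formal consequences.

\begin{proposition}\label{fin}
Let $Q=M_QN_Q$ be a parabolic subgroup of $\GG$ and $z$ a central element of $M_Q$.
\begin{enumerate}
\item If $C$ is torsion-free over $\mathbb Z$, then $\z_r(\GG,C)=\z_r(\GG)\otimes C$.
\item Every endomorphism of a finitely generated $\Zp[\GG]$-module of depth at most $r$ is integral over $\z_r(\GG)$.
\item If $\GG$ is connected, then $\z_r(\GG)$ is a finitely generated ring.
\item If $\GG$ is connected and $\sigma$ is an admissible finitely generated $B[\GG]$-module, then the action of $z$ on $r_Q\sigma$ is bounded over $B$.
\item For every smooth $\Zp[M_Q]$-module $\Sigma$, the automorphism $\Ind(z)$ of $e_r\Ind_Q^{\GG}\Sigma$ is bounded over $\z_r(\GG)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\HH=e_r\HH_{\Zp}(\GG,K)$ and $\z=\z_r(\GG)$.

(1) The center of $\HH\otimes C\otimes\mathbb Q$ is $\z\otimes C\otimes\mathbb Q$. The groups $\HH$ and $\HH/\z$ are torsion-free and remain so after tensoring with $C$. The claim follows.

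(2) Since $\z_r(\GG^\circ)$ is integral over its $\GG$-invariants, we may assume that $\GG$ is connected. Let $y$ be an endomorphism of $V$. As $V$ is finitely generated, $\z[y]\otimes\mathbb Z_\ell$ acts faithfully on $V\otimes\mathbb Z_\ell$. By Theorem \ref{dhkm}, part (1), and the Cayley-Hamilton theorem on the $K$-fixed vectors, $y$ is integral over $\z\otimes\mathbb Z_\ell$. Hence the ideal of those $c\in\Zp$ with $cy^j\in\sum_{i<j}\z y^i$ for some $j$ is not contained in $(\ell)$. This holds for all $\ell\neq p$, so the ideal contains $1$.

(3) By (2), applied to $e_r\cInd_K^{\GG}\Zp$, the generators of $e_r\mathcal C$ are integral over $\z$. By \eqref{cartan}, $\HH$ is a finite module over a finitely generated subring of $\z$. Therefore so is $\z$.

(4) The module $r_Q\sigma$ is finitely generated and admissible. Apply Cayley-Hamilton to $z^{\pm1}$ on a generating module of fixed vectors, as in \cite[\S3.2]{G2}.

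(5) Since $Q\backslash\GG/K$ is finite, there is an open pro-$p$ subgroup $K'\subseteq M_Q$ such that all $K$-fixed functions take values in the submodule generated by $\Sigma^{K'}$. So we may assume that $\Sigma$ is a quotient of a sum of copies of $\cInd_{K'}^{M_Q}\Zp$, and then that it is one copy. Now $\Ind_Q^{\GG}\Sigma$ is finitely generated by Theorem \ref{dhkm}, and (2) applies to $\Ind(z)^{\pm1}$.
\end{proof}

In particular $\ZZ_r=\z_r(\GL_k(E))\otimes R$ is a finitely generated $R$-algebra. It is contained in the complex Bernstein center, so it is reduced and torsion-free over $R$. Embedding its quotients by the minimal primes in $\C$, we obtain an injective homomorphism of $R$-algebras
\begin{equation}\label{points}
(\beta_1,\dotsc,\beta_t)\colon\ZZ_r\hookrightarrow\C^t.
\end{equation}
For $j\in\frac12\mathbb Z$, twisting by $|\det|^j$ induces an automorphism of $\ZZ$ which preserves each $\ZZ_r$. We denote its composite with a homomorphism $\alpha\colon\ZZ\to B$ by $\alpha^{(j)}$. Thus if $\ZZ$ acts on $\sigma$ through $\alpha$, it acts on $\sigma\otimes|\det|^j$ through $\alpha^{(j)}$.

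\section{Degenerate Whittaker Models}

Let $L=L_1\oplus\dotsb\oplus L_s$ be a graded $D$-module of finite rank, where some $L_i$ may be zero. Let $N(L_\bullet)$ be the group of $u\in\GL(L)$ with $(u-1)L_i\subseteq\bigoplus_{j<i}L_j$ for all $i$. An endomorphism $A$ with $AL_i\subseteq L_{i+1}$ defines a character
$$\psi_A(u)=\psi(\Trd(A(u-1)))$$
of $N(L_\bullet)$. Consider the pairs for which $s=k$, each $L_i$ has rank $n$, and $A\colon L_i\to L_{i+1}$ is bijective for $i<k$. They are all conjugate. We fix one of them and write $J(V)=V_{N(L_\bullet),\psi_A}$.

\begin{definition}
A smooth $R[\GL(L)]$-module $V$ has \emph{width at most $k$} if $V_{N(L_\bullet),\psi_A}=0$ for all pairs $(L_\bullet,A)$ with $A^k\neq0$. A $B[\GL_{kn}(D)]$-module $\theta$ is \emph{of type $(k,n)$} if it is admissible, finitely generated and of width at most $k$, and $J(\theta)$ is free of rank one over $B$.
\end{definition}

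This is the notion used in \cite{Cai} and \cite{G2}, except that we do not require Schur's lemma. It is stable under base change, and the condition on the width passes to subquotients.

For the rest of this section $D=E$. Let $U_k\subseteq\GL_k(E)$ be the upper unitriangular group with its usual character $\psi$. For a representation $V$ of $\GL_{kn}(E)$ put
$$\Wh(V)=(r_{(k,\dotsc,k)}V)_{U_k\times\dotsb\times U_k,\psi},$$
where the parabolic subgroup is block upper triangular. This module carries $n$ commuting actions of $\ZZ$, one for each block. We write $[v]$ for the class of $v$ in a module of coinvariants.

\begin{theorem}\label{speh}
\begin{enumerate}
\item Let $\theta$ be of type $(k,n)$ over $B$. Then $\Wh(\theta)$ is free of rank one. There is a unique homomorphism $\alpha_\theta\colon\ZZ\to B$ such that, for all $a$, the $a$-th copy of $\ZZ$ acts on $\Wh(\theta)$ through $\alpha_\theta^{(a-(n+1)/2)}$. It factors through some $\ZZ_r$.
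\item For every $r$ there is a module $\Theta_r$ of type $(k,n)$ over $\ZZ_r$ such that $\alpha_{\Theta_r}$ is the projection $\ZZ\to\ZZ_r$. Hence every $R$-algebra homomorphism $\alpha\colon\ZZ_r\to B$ comes from a module of type $(k,n)$, namely $\Theta_r\otimes_{\ZZ_r,\alpha}B$.
\item Let $\theta,\theta'$ be of type $(k,n)$ over $B$. Then $\alpha_\theta=\alpha_{\theta'}$ if and only if there are a module $\theta''$ of type $(k,n)$ and maps $\theta\leftarrow\theta''\to\theta'$ which induce isomorphisms on $J$.
\end{enumerate}
\end{theorem}

The proof is given at the end of this section.

\subsection{Root Exchange}
Let $m\geq k$. Write $E^m=L'\oplus C$, where $C$ is spanned by the last $k$ basis vectors $c_1,\dotsc,c_k$ and $L'$ by the others. Let $P_m\subseteq\GL_m(E)$ be the mirabolic subgroup. We use the unnormalized functors $\Phi^\pm,\Psi^\pm$ of \cite[\S3]{BZ77}, whose formal properties follow from (S2) and hold over $R$.

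\begin{lemma}\label{exchange}
Let $L'=L'_1\oplus\dotsb\oplus L'_k$ and let $A'\in\End(L')$ satisfy $A'L'_i\subseteq L'_{i+1}$. Put $L_i=L'_i\oplus Ec_i$, and extend $A'$ to $A$ by $Ac_i=c_{i+1}$ for $i<k$ and $Ac_k=0$. For smooth $R[P_m]$-modules $V$ there is a natural isomorphism
$$((\Phi^-)^{k-1}V)_{N(L'_\bullet),\psi_{A'}}\cong V_{N(L_\bullet),\psi_A}.$$
If $L'=L'_k$, it is $\GL(L')$-equivariant once the right side is twisted by $|\det|^{k-1}$.
\end{lemma}
\begin{proof}
We write $c_i$ also for the line $Ec_i$. A sequence $0=m_0\leq m_1\leq\dotsb\leq m_k=k$ defines a partial order on the symbols $L'_j,c_i$. Each of the two lists is ordered by its indices, and
$$c_i\prec L'_j\iff j>m_i,\qquad L'_j\prec c_i\iff j\leq m_{i-1}.$$
To this order we attach the subgroup $1+\bigoplus_{a\prec b}\Hom(b,a)$ of $P_m$ and the function $\psi_A$ on it. The sequence $(0,1,\dotsc,k)$ gives the right side of the asserted isomorphism, and $(0,k,\dotsc,k)$ gives the left side. We pass from the first to the second by steps
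$$(0,1,\dotsc,i-1,t-1,k,\dotsc,k)\longrightarrow(0,1,\dotsc,i-1,t,k,\dotsc,k),\qquad 1\le i<t\leq k.$$
Such a step removes $\mathcal Y=1+\Hom(L'_t,c_i)$ and adds $\mathcal X=1+\Hom(c_{i+1},L'_t)$.

The union of the two orders is again an order. In it the relations
$$c_i\prec L'_t,\qquad L'_t\prec c_{i+1},\qquad L'_j\prec L'_{j+1},\qquad c_j\prec c_{j+1}$$
admit no intermediate term, with the single exception $c_i\prec L'_t\prec c_{i+1}$. It follows that $\psi_A$ is a character of both groups, and that $\mathcal X$ and $\mathcal Y$ normalize their intersection $N_0$ and fix $\psi_A|_{N_0}$. It also follows that on $V'=V_{N_0,\psi_A}$ the commutator of $1+y\in\mathcal Y$ and $1+x\in\mathcal X$ acts by $\psi(yx)$.

This pairing is perfect. So $\mathcal X$ permutes simply transitively the stalks of the sheaf attached by (S2) to the $\mathcal Y$-module $V'$. Hence $v\mapsto(x\mapsto[xv])$ is an isomorphism $V'\cong C_c^\infty(\mathcal X,V'_{\mathcal Y})$, and integration over $\mathcal X$ gives $V'_{\mathcal X}\cong V'_{\mathcal Y}$. We compose these isomorphisms.

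If $L'=L'_k$, only the $k-1$ steps with $t=k$ are nontrivial. In each of them $g\in\GL(L')$ scales the measure of $\mathcal X$ by $|\det g|$.
\end{proof}

Let $Q_+$ and $Q_-$ be the stabilizers of $L'$ and $C$ in $\GL_m(E)$. Put $\DD_\pm V=(r_{Q_\pm}V)_{U_k,\psi}$, where $U_k\subseteq\GL(C)$. These are representations of $\GL(L')$ with a commuting action of $\ZZ$. For $m=kn$ we have $\Wh(V)=\DD_+^nV\cong\DD_-^nV$. Here $\DD_+$ removes the last block of $r_{(k,\dotsc,k)}V$ and, after conjugation by a block permutation, $\DD_-$ removes the first.

\begin{corollary}\label{leftright}
Let $V$ have width at most $k$. Then $\DD_\pm V$ have width at most $k$, and there is a natural isomorphism of $\GL(L')$-modules $\DD_-V\cong\DD_+V\otimes|\det|$. If $m=kn$, there is a natural isomorphism $J(V)\cong\Wh(V)$.
\end{corollary}
\begin{proof}
A pair $(L'_\bullet,A')$ extends to $E^m$ by placing the chain $c_1,\dotsc,c_k$ before or after it, with zero connecting map. This gives the first claim.

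We have $(\Phi^-)^kV=0$ if $m>k$. So $1+\Hom(c_1,L')$ acts trivially on $(\Phi^-)^{k-1}V$, and
$$(\Phi^-)^{k-1}V=\DD_+V\otimes|\det|^{k/2}.$$
Now take $L'=L'_k$ in Lemma \ref{exchange}. The group $1+\Hom(L',c_k)$ acts on $V_{N(L_\bullet),\psi_A}$. A nontrivial character of it extends the chain $c_1\mapsto\dotsb\mapsto c_k$ by a nonzero map to $L'$, so the corresponding coinvariants vanish. By (S2) the group acts trivially, and
$$V_{N(L_\bullet),\psi_A}=\DD_-V\otimes|\det|^{-k/2}.$$
The lemma now gives the second claim. Finally, if each $L'_i$ has dimension $n-1$ and the maps $A'\colon L'_i\to L'_{i+1}$ for $i<k$ are bijective, the lemma gives $J(V)\cong J(\DD_+V)$. We conclude by induction on $n$.
\end{proof}

\subsection{Subrepresentations with Prescribed Coinvariants}
Let $\OO$ be the ring of Witt vectors of $\overline{\mathbb F}_\ell$, where $\ell\neq p$. We use two known results on $\GL_k(E)$.
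\begin{itemize}
\item (Helm \cite[Theorem 6.3]{Helm}.) The module $e_r\cInd_{U_k}^{\GL_k(E)}\psi^{-1}$ over $\OO$ is of type $(k,1)$ over $\z_r(\GL_k(E),\OO)$.
\item (Matringe-Moss \cite{MM}.) For a module of type $(k,1)$ over a noetherian $\OO$-algebra, restriction to $P_k$ is injective on the Whittaker model.
\end{itemize}

\begin{lemma}\label{kirillov}
Let $\mathcal M$ be a $\ZZ$-module and let $\phi\in\Ind_{U_k}^{\GL_k(E)}(\psi\otimes_R\mathcal M)$. Suppose that $(\zeta\phi)(g)=\zeta\cdot\phi(g)$ for all $\zeta\in\ZZ$ and all $g$. If $\phi$ vanishes on $P_k$, then $\phi=0$.
\end{lemma}
\begin{proof}
Suppose that $\phi\neq0$. Choose $r$ with $e_r\phi=\phi$ and replace $\mathcal M$ by $e_r\mathcal M$. The embeddings $R_0\to\OO$, for varying $\ell$, are flat and cover all maximal ideals of $R_0$. So $\phi$ remains nonzero after base change along one of them. We make this base change and put $Z=\z_r(\GL_k(E),\OO)$. By Proposition \ref{fin}(1), the hypothesis holds for all $\zeta\in Z$.

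Let $\mathcal M_0$ be the $\OO$-span of the values of $\phi$, and let $K$ be an open pro-$p$ subgroup fixing $\phi$. Integration against $\phi$ maps $(e_r\cInd\psi^{-1})^K$ onto $\mathcal M_0$. This map is semilinear for the involution of $Z$ induced by $g\mapsto g^{-1}$. Hence $\mathcal M_0$ is a finitely generated $Z$-module. It therefore has a nonzero $Z$-linear map to an algebraically closed field $\kappa$, on which $Z$ acts through some homomorphism $\omega$.

The image of $\phi$ is a nonzero element of the $\omega$-eigenspace of $\Ind(\psi\otimes\kappa)$, and it vanishes on $P_k$. This eigenspace is the contragredient of a specialization of $e_r\cInd\psi^{-1}$. So it has finite length and exactly one generic constituent. Thus it is of type $(k,1)$ and is its own Whittaker model. This contradicts the theorem of Matringe-Moss.
\end{proof}

\begin{proposition}\label{sub}
Let $V$ be an $R[\GL_{kn}(E)]$-module of width at most $k$. Let $\NN\subseteq\Wh(V)$ be an $R$-submodule stable under all $n$ copies of $\ZZ$. Then the subrepresentation
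$$V_\NN=\{v\in V\mid[gv]\in\NN\text{ for all }g\in\GL_{kn}(E)\}$$
satisfies $\Wh(V_\NN)=\NN$.
\end{proposition}
\begin{proof}
We first prove the analogous statement for $\DD_-$. Let $m=kn$, let $\NN'\subseteq\DD_-V$ be stable under $\ZZ$ and $\GL(L')$, and define $V_{\NN'}$ by the same formula. Clearly $\DD_-V_{\NN'}\subseteq\NN'$.

By the proof of Corollary \ref{leftright}, $\NN'$ corresponds to a $P_{m-k+1}$-submodule $\NN''$ of $(\Phi^-)^{k-1}V$. Then $V_0=(\Phi^+)^{k-1}\NN''$ is a $P_m$-submodule of $V$ with $(\Phi^-)^{k-1}V_0=\NN''$. Lemma \ref{exchange} is natural for $P_m$-modules, so the image of $V_0$ in $\DD_-V$ is $\NN'$. It therefore suffices to show that $V_0\subseteq V_{\NN'}$.

For $v\in V_0$ let $\phi_v(g)$ be the class of $gv$ in $\DD_-V/\NN'$. This function vanishes on $P_m$. For $y\in P_m$, the function $g\mapsto\delta_{Q_-}^{-1/2}(g)\phi_v(gy)$ on $\GL(C)$ satisfies the hypotheses of Lemma \ref{kirillov}, so it is zero. Hence $\phi_v$ vanishes on $Q_-P_m$. This set consists of the $g$ such that the last row of $g^{-1}$ has a nonzero entry in one of its last $k$ places. It is dense and $\phi_v$ is locally constant, so $\phi_v=0$. Thus $\DD_-V_{\NN'}=\NN'$.

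We now use induction on $n$. The subrepresentation $\NN'=(\DD_-V)_\NN$ satisfies $\Wh(\NN')=\NN$ by induction. It is stable under the first copy of $\ZZ$ because $\NN$ is. Since $V_\NN=V_{\NN'}$, the result follows.
\end{proof}

\subsection{Speh Families}
\begin{proof}[Proof of Theorem \ref{speh}]
(1) The isomorphisms of Corollary \ref{leftright} are natural, hence $B$-linear. So $\Wh(\theta)\cong B$, and the $a$-th copy of $\ZZ$ acts through a homomorphism $\alpha_a\colon\ZZ\to B$. A generator is fixed by some $e_r$, so $\alpha_a$ factors through $\ZZ_r$.

For $a<n$, form the Jacquet module of $\theta$ in which the blocks $a$ and $a+1$ are merged, and take Whittaker coinvariants in the other blocks. This gives a representation $V$ of $\GL_{2k}(E)$ of width at most $k$. Both $\DD_+V$ and $\DD_-V$ have Whittaker coinvariants isomorphic to $\Wh(\theta)$. The Bernstein center of $\GL(L')=\GL_k(E)$ acts on them through $\alpha_a$ and $\alpha_{a+1}$, respectively. Corollary \ref{leftright} gives $\alpha_{a+1}=\alpha_a^{(1)}$, as required.

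(2) Let $\beta_i$ be as in \eqref{points} and let $\rho_1,\dotsc,\rho_s$ be the corresponding cuspidal support. Consider the complex representation
$$\theta_i=\langle\Delta_1\rangle\times\dotsb\times\langle\Delta_s\rangle,\qquad\Delta_j=[\rho_j|\det|^{(1-n)/2},\rho_j|\det|^{(n-1)/2}],$$
where $\langle\Delta\rangle$ is Zelevinsky's representation of the segment $\Delta$. By \cite[\S3]{Zel} and the Leibniz rule, the highest derivative of $\theta_i$ has order $k$ and is obtained by shortening each segment. Hence $\Wh(\theta_i)$ has dimension one. By the geometric lemma, $\bigotimes_a(\rho_1\times\dotsb\times\rho_s)|\det|^{a-(n+1)/2}$ is a subquotient of $r_{(k,\dotsc,k)}\theta_i$. So the $a$-th copy of $\ZZ$ acts on $\Wh(\theta_i)$ through $\beta_i^{(a-(n+1)/2)}$.

Moreover $\theta_i$ has width at most $k$. Indeed, if an irreducible complex representation has nonzero $\psi_A$-coinvariants, then $A$ lies in the closure of its wave front orbit, and the largest Jordan block of that orbit has size equal to the order of the highest derivative (\cite[I.11, I.16, II.2]{MW}, and \cite{Var} for $p=2$).

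Let $V=\bigoplus_i\theta_i$, with $\ZZ_r$ acting on $\theta_i$ by scalars through $\beta_i$. Identify $\Wh(V)$ with $\C^t$, and let $\NN$ be the image of \eqref{points}. Since twisting is an automorphism of $\ZZ_r$, the module $\NN$ is stable under all $n$ copies of $\ZZ$. By Proposition \ref{sub} we have $\Wh(V_\NN)=\NN\cong\ZZ_r$.

Let $\Theta'$ be the image of $V_\NN$ under $v\mapsto(g\mapsto[gv])$. The kernel of this map is killed by $\Wh$, so $\Wh(\Theta')\cong\ZZ_r$. For a compact open subgroup $K$, the module $(\Theta')^K$ consists of $\NN$-valued functions and lies in a finite-dimensional complex space of $\C^t$-valued functions. Evaluation at a suitable finite set of points is injective on that space. Thus $(\Theta')^K$ embeds in a finite free $\ZZ_r$-module, and $\Theta'$ is admissible. We let $\Theta_r$ be the $\ZZ_r[\GL_{kn}(E)]$-submodule generated by a vector whose class generates $\Wh(\Theta')$. It is of type $(k,n)$ by Corollary \ref{leftright}.

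(3) The condition is sufficient by Corollary \ref{leftright}. Conversely, suppose that $\alpha_\theta=\alpha_{\theta'}$. Then the graph $\NN$ of a $B$-linear isomorphism $\Wh(\theta)\cong\Wh(\theta')$ is stable under all copies of $\ZZ$. By Proposition \ref{sub} there is a vector in $(\theta\oplus\theta')_\NN$ whose class generates $\NN$. Let $\theta''$ be the $B[\GL_{kn}(E)]$-module that it generates, with its two projections.
\end{proof}

\begin{remark}
Replacing $\theta$ by its image under $v\mapsto(g\mapsto[gv])$ changes neither $\Wh(\theta)$ nor $\alpha_\theta$. The image has no nonzero submodule killed by $\Wh$, so its endomorphisms are scalars. Hence Speh families can be chosen to satisfy Schur's lemma, as is required in \cite{G2}.
\end{remark}

\section{Setup of the Twisted Doubling Method}

We return to general $D$. Let $(W,h)$ be a nondegenerate hermitian or skew-hermitian right $D$-module of any rank $n\geq1$, and let $G$ be its isometry group. Every $F$-rational character of $G$ has finite order, so the modulus characters that occur below are trivial on $G$.

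Let $\mathbb S$ be the quadratic space over $F$ with basis $s_{1-k},\dotsc,s_{k-1},t$, where
$$(s_i,s_j)=(-1)^i\delta_{i,-j},\qquad(t,t)=-1,\qquad(s_i,t)=0.$$
Put $\WW=W\otimes_F\mathbb S$ and let $H$ be its isometry group. We grade $\WW$ by giving $s_j$ degree $j$ and $t$ degree $0$. Thus $\WW_0=W_+\oplus W_-$, where $W_+=W\otimes s_0$ and $W_-=W\otimes t$. Define $\iota\colon G\times G\to H$ by letting $\iota(g_1,g_2)$ act as $g_1$ on each $W\otimes s_j$ and as $g_2$ on $W_-$.

Let $N\subseteq H$ be the group of those $u$ for which $u-1$ strictly raises degrees. Define $e\in\Lie H$ by $es_j=s_{j-1}$ for $j>1-k$ and $es_{1-k}=et=0$. Then
$$\psi_N(u)=\psi\big(\tfrac12\Trd(e(u-1))\big)$$
is a character of $N$ fixed by $\iota(G\times G)$.

Let $\mathbb L=\langle s_0+t,s_{-1},\dotsc,s_{1-k}\rangle$ and $\mathbb L^-=\langle s_0-t,s_1,\dotsc,s_{k-1}\rangle$. Then $L=W\otimes\mathbb L$ is a Lagrangian, that is, a totally isotropic submodule of half the rank. Let $P=MU$ be its stabilizer, where $M\cong\GL(L)$ also stabilizes $W\otimes\mathbb L^-$. Put $\nu_X(y)=X^{\val\Nrd(y|_L)}$ for $y\in P$. From now on $\theta$ is a $B[M]$-module of type $(k,n)$, and
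$$I(X,\theta)=i_P^H(\theta\otimes\nu_X),\qquad\JJ(X,\theta)=I(X,\theta)_{N,\psi_N}.$$
After rescaling bases, $H$, $N$ and $\psi_N^{-1}$ are the objects $G^{\Box,k}$, $N^\bullet$ and $\psi^\bullet$ of \cite{Cai} and \cite{G2}.

Order the graded pieces of $L$ by decreasing degree. Then $N\cap P=N(L_\bullet)$, and $\psi_N$ restricts to $\psi_{e|_L}$ on this group. We use this pair to define $J$, and we fix $\lambda\colon\theta\to B$ inducing an isomorphism $J(\theta)\cong B$. The diagonal copy of $G$ acts on $J(\theta)$ through a smooth character $\chi\colon G\to B^\times$.

Choose $w\in\operatorname{O}(\mathbb S)\subseteq H$ which interchanges $\mathbb L$ and $\mathbb L^-$ and acts on $\GL(\mathbb L)$ by $g\mapsto w_0\,{}^tg^{-1}w_0^{-1}$, where $w_0$ is antidiagonal with alternating entries $\pm1$. Then $w$ commutes with the diagonal copy of $G$ and preserves $(N\cap P,\psi_N)$. Put $\theta^w(y)=\theta(w^{-1}yw)$ for $y\in M$. Conjugation by $w$ permutes the pairs $(N(L_\bullet),\psi_A)$, for arbitrary gradings, and preserves the condition $A^k\neq0$. Hence $\theta^w$ is of type $(k,n)$, with the same $\lambda$ and the same $\chi$.

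\section{The Twisted Doubling Zeta Integrals}

We identify $P\backslash H$ with the set of Lagrangians by $y\mapsto y^{-1}L$. The orbit of $L$ under $N\iota(G\times G)$ is the open set
$$\Omega=\{\Lambda\mid\Lambda\cap(\WW_{>0}\oplus W_+)=0\},$$
and $(u,g)\mapsto Pu\iota(1,g^{-1})$ is a homeomorphism from $((N\cap P)\backslash N)\times G$ onto $\Omega$. Let $\HH=C_c^\infty(G,B)$. For $f\in I(X,\theta)$ we put
$$\varphi_f(g)=\int_{(N\cap P)\backslash N}\lambda\big(f(u\iota(1,g^{-1}))\big)\psi_N(u)^{-1}\,du,$$
where the coefficient of each power of $X$ is integrated separately. For odd $p$ this is justified in \cite[\S7]{G2}. The following argument works for all $p$.

\begin{proposition}\label{phi}
The integral defines an element $\varphi_f\in\HH((X))$. The map $f\mapsto\varphi_f$ factors through $\JJ(X,\theta)$, and
\begin{equation}\label{equiv}
\varphi_{\iota(g_1,g_2)f}(g)=\chi(g_1)\varphi_f(g_2^{-1}gg_1).
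\end{equation}
\end{proposition}
\begin{proof}
For $y\in H$, let $\Delta(y)$ be the reduced norm, in fixed bases, of the map $\WW_{>0}\oplus W_+\to\WW/L$ induced by $y$. The function $\Delta$ is continuous, is nonzero exactly over $\Omega$, and is right invariant under $N\iota(1\times G)$. For $y'\in P$ we have $\val\Delta(y'y)=\val\Delta(y)-\val\Nrd(y'|_L)$.

Choose a compact set $\mathcal K$ with $H=P\mathcal K$. If $u\iota(1,g^{-1})=y'y$ with $y'\in P$ and $y\in\mathcal K$, then
$$\val\Nrd(y'|_L)=\val\Delta(y)-\val\Delta(1).$$
The right side is bounded below. It is at most a given integer only on a compact subset of $\mathcal K$, and this subset lies over $\Omega$. Since $f$ takes finitely many values on $\mathcal K$, the coefficient of $X^j$ in the integrand has compact support in $(u,g)$, and it vanishes for $j\ll0$.

A change of variables gives $\varphi_{uf}=\psi_N(u)\varphi_f$ for $u\in N$. For \eqref{equiv}, write $\iota(1,g^{-1})\iota(g_1,g_2)=\iota(g_1,g_1)\iota(1,g_1^{-1}g^{-1}g_2)$ and move $\iota(g_1,g_1)$ to the left of $u$.
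\end{proof}

\begin{definition}
Let $V$ be a smooth $B[G]$-module and $v\in V$. The \emph{zeta integral} of $f$ and $v$ is
$$Z(X,f,v)=\int_G\varphi_f(g)\,gv\,dg\in V((X)).$$
\end{definition}

By \eqref{equiv}, using $\iota(g,1)$ in place of $\iota(1,g^{-1})$ multiplies $\varphi_f(g)$ by $\chi(g)$. So the integral of \cite{G2} attached to $v\in\pi$ and $\widetilde v\in\widetilde\pi$ is $\langle Z(X,f,v),\widetilde v\rangle$, formed with $V=\pi\otimes_R\chi$.

\section{Rationality of the Zeta Integrals}

We let $\z(G,B)$ act on $\JJ(X,\theta)$ through the second copy of $G$. By \eqref{equiv}, the map $f\mapsto\varphi_f$ is then linear over $\z(G,B)$. Modules of depth at most $r$ are localized at $S=S_{\z_r(G,B)}$.

\begin{theorem}\label{rat}
There is $\mathcal P\in S_{\z_r(G)\otimes B}$ such that $\mathcal Pe_r\varphi_f\in\HH[X^{\pm1}]$ for all $f\in I(X,\theta)$. In particular $\mathcal P\cdot Z(X,f,v)\in V[X^{\pm1}]$ whenever $V$ has depth at most $r$. Moreover, $f\mapsto\varphi_f$ induces an isomorphism
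$$S^{-1}e_r\JJ(X,\theta)\cong e_r\HH\langle X\rangle.$$
\end{theorem}

The proof uses the following form of the orbit analysis of \cite{Cai}, \cite{GoKa} and \cite[\S8]{G2}. We include an argument which covers all our groups.

\begin{proposition}\label{filtration}
There is a finite filtration $\JJ_0\subseteq\JJ_1\subseteq\dotsb$ of $\JJ(X,\theta)$ by $B[X^{\pm1}][G\times G]$-submodules with the following properties.
\begin{enumerate}
\item The map $f\mapsto\varphi_f$ is an isomorphism from $\JJ_0$ onto $\HH[X^{\pm1}]$.
\item For $i\geq1$ we have $\JJ_i/\JJ_{i-1}\cong\Ind_{Q_i}^G\Sigma_i$ as a module for the second copy of $G$. Here $Q_i$ is the stabilizer of a totally isotropic submodule $Y\subseteq W$ of rank $i$, and its unipotent radical acts trivially on $\Sigma_i$. If $z$ is the scalar $\varpi$ in the factor $\GL(Y)$ of a Levi subgroup, then the action of $zX^{-di}$ on $\Sigma_i$ is bounded over $B$.
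\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{rat}]
Let $i\geq1$. On $e_r(\JJ_i/\JJ_{i-1})$ the operator $\Ind(z)$ is bounded over $\z_r(G)$ by Proposition \ref{fin}(5), and $\Ind(z)X^{-di}$ is bounded over $B$. Hence $X^{di}$, and therefore $X$, is bounded over $\z_r(G)\otimes B$. In other words, an element of $S_{\z_r(G)\otimes B}$ annihilates this module. The product $\mathcal P$ of these elements maps $e_r\JJ(X,\theta)$ into $e_r\JJ_0$. All claims now follow from Proposition \ref{filtration}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{filtration}]
We regard $I(X,\theta)$ as the sections of an equivariant sheaf on the space of Lagrangians. The stabilizer $P_\Lambda$ of $\Lambda$ acts on the stalk through $\GL(\Lambda)$, by a conjugate of $\delta_P^{1/2}\theta\otimes\nu_X$. Each $\Lambda$ has an associated graded Lagrangian $\operatorname{gr}\Lambda$ for the filtration $(\WW_{\geq j})_j$. We stratify by the ranks of its graded pieces. On each stratum the map $\Lambda\mapsto\operatorname{gr}\Lambda$ is continuous, and by the Bruhat decomposition its fibers are the $N$-orbits. By (S1) we must compute, for graded $\Lambda$, the $(N\cap P_\Lambda,\psi_N)$-coinvariants $\mathcal F_\Lambda$ of the stalk.

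Let $U_\Lambda$ be the unipotent radical of $P_\Lambda$. Its Lie algebra is graded, and its orthogonal complement for the trace form is $\Lie P_\Lambda$. As $e$ has degree $-1$, the character $\psi_N$ is trivial on $N\cap U_\Lambda$ if and only if $e\Lambda\subseteq\Lambda$. If this fails, then $\mathcal F_\Lambda=0$: the group $U_\Lambda$ acts trivially on the stalk, and $1-\zeta\in R^\times$ for $1\neq\zeta\in\mu_{p^\infty}$.

If $e\Lambda\subseteq\Lambda$, then $\mathcal F_\Lambda$ consists of the coinvariants for $(N(\Lambda_\bullet),\psi_{e|_\Lambda})$. So it vanishes unless $e^k\Lambda=0$. Since $e^k$ is injective on $\WW_{>0}$, this forces
$$\Lambda=\Lambda_0\oplus\WW_{<0},$$
with $\Lambda_0$ a Lagrangian of $\WW_0$. Thus only the open stratum $\{\Lambda\cap\WW_{>0}=0\}$ contributes, and $\JJ(X,\theta)$ consists of the sections of a $G\times G$-equivariant sheaf on the Lagrangians of $\WW_0$. The stabilizer of $\Lambda_0$ acts on the stalk $\mathcal F_\Lambda$ in the natural way, up to a modulus character.

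Let $\JJ_i$ consist of the sections supported where $\Lambda_0\cap W_-$ has rank at most $i$. The Lagrangians with $\Lambda_0\cap W_-=0$ are the graphs of the elements of $G$. So $\JJ_0$ is compactly induced from the representation $J(\theta)[X^{\pm1}]$ of the diagonal. The identification is given by the integral defining $\varphi_f$, which proves (1).

Let $i\geq1$. By Witt's theorem, $\JJ_i/\JJ_{i-1}=\Ind_{Q_i}^G\Sigma_i$, where $\Sigma_i$ consists of the sections over $\{\Lambda_0\mid\Lambda_0\cap W_-=Y\}$. The first copy of $G$ is transitive on this set and commutes with $Q_i$. Every $\Lambda_0$ in the set is orthogonal to $Y$. Hence $z$ and the unipotent radical of $Q_i$ preserve $\Lambda$ and act trivially on $\Lambda/Y$. On $Y$ they act by $\varpi$ and by the identity, respectively. It is therefore enough to verify (2) on one stalk $\mathcal F_\Lambda$.

We claim that $\mathcal F_\Lambda$ is a quotient of the Jacquet module of the original stalk for the group $1+\Hom(\Lambda/Y,Y)$. Since $eY=0$, the subgroup $1+\Hom(\WW_{<0},Y)$ lies in the kernel of $\psi_{e|_\Lambda}$, and the subgroup $\mathfrak a=1+\Hom(\Lambda_0/Y,Y)$ acts on $\mathcal F_\Lambda$. A nontrivial character of $\mathfrak a$ is given by a nonzero map $Y\to\Lambda_0/Y$. Together with $e$ it defines an endomorphism $A$ for the refined grading $Y,\Lambda_0/Y,\WW_{-1},\dotsc,\WW_{1-k}$. For $k>1$ the map $e^{k-1}$ is injective on $\Lambda_0/Y$. So $A^k\neq0$ for every $k$, and the corresponding coinvariants vanish. By (S2), $\mathfrak a$ acts trivially, which proves the claim.

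It follows that the unipotent radical of $Q_i$ acts trivially on $\mathcal F_\Lambda$. Up to a unit of $R$, the element $z$ acts as $X^{di}$ times the central element $(\varpi,1)$ of $\GL(Y)\times\GL(\Lambda/Y)$ on a Jacquet module of $\theta$. Proposition \ref{fin}(4) completes the proof.
\end{proof}

\section{Intertwining Operator}

The construction in part (1) below is that of \cite{Dat05} and \cite[\S9]{G2}; see \cite{MT} for general reductive groups. We recall it because we need its functoriality.

\begin{proposition}\label{int}
\begin{enumerate}
\item There is a unique $B\langle X\rangle[H]$-linear map
$$\MM\colon S_B^{-1}I(X,\theta)\to S_B^{-1}I(X^{-1},\theta^w)$$
such that $\MM f(1)=\int_Uf(w^{-1}u)\,du$ whenever $f$ is supported in $Pw^{-1}U$. It is functorial in $\theta$ and commutes with base change.
\item The map $\MM$ is an isomorphism.
\end{enumerate}
\end{proposition}

For (2) we need a statement in rank one. Its proof follows the method of \cite{Dat05}.

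\begin{lemma}\label{rankone}
Let $\kappa$ be a discretely valued field whose valuation ring $\OO$ is an $R$-algebra. Let $Q,\overline Q$ be opposite maximal parabolic subgroups of a connected group $\GG$. Let $\sigma$ be an absolutely irreducible cuspidal $\kappa$-representation of $Q\cap\overline Q$ with central character $\omega$. Let $a$ be the value at $\varpi$ of a cocharacter of the derived group which is central in $Q\cap\overline Q$, and suppose that $a$ contracts the unipotent radical of $Q$. If $\omega(a)\notin\OO^\times$, then the standard operator $i_Q\sigma\to i_{\overline Q}\sigma$ is regular and injective.
\end{lemma}
\begin{proof}
By the exponents of a subquotient $V$ of $i_Q\sigma$ we mean the eigenvalues of $a$ on $r_QV$ and of $a^{-1}$ on $r_{\overline Q}V$. The Jacquet modules of $V$ vanish for all proper parabolic subgroups not conjugate to $Q$ or $\overline Q$. If $Q$ and $\overline Q$ are not conjugate, then $r_Qi_Q\sigma\cong\sigma\cong r_{\overline Q}i_Q\sigma$. If they are conjugate, the two sets of eigenvalues coincide, and $r_Qi_Q\sigma$ has length two, with the distinct eigenvalues $\omega(a)^{\pm1}$.

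In both cases the operator is regular and corresponds to the projection of $r_{\overline Q}i_Q\sigma$ onto its summand $\sigma$. Hence $\omega(a)^{-1}$ is an exponent of the image and not of the kernel. Suppose that the kernel is nonzero. By Frobenius reciprocity, $\omega(a)$ is an exponent of the kernel, and so it is not an exponent of the image. Thus either the kernel or the image is a noncuspidal representation $V$ all of whose exponents have positive valuation.

Restrict $V$ to the $F$-points $\GG'$ of the derived group. It remains admissible, since it has a central character. The operators $e_Kbe_K$ in \eqref{cartan}, formed for $\GG'$, have integral eigenvalues on $V^K$. So the image of $\HH_\OO(\GG',K)$ in $\End(V^K)$ is a finite $\OO$-module, and every $v\in V$ generates an admissible $\OO[\GG']$-module. Choose $v$ with nonzero image in $r_QV$ or $r_{\overline Q}V$. By Proposition \ref{fin}(4), some exponent of $V$ is a unit. This is a contradiction.
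\end{proof}

\begin{proof}[Proof of Proposition \ref{int}]
(1) Put $m=kn$ and let $a\in M$ be the scalar $\varpi$ on $L$. The geometric lemma filters $r_PI(X,\theta)$ with quotients $\mathcal R_0,\dotsc,\mathcal R_m$, indexed by the rank of $\Lambda\cap L$. The integral identifies the submodule $\mathcal R_0$ with $\theta^w\otimes\nu_X^{-1}$. The module $\mathcal R_i$ is induced from a Jacquet module of $\theta\otimes\nu_X$ on which $a$ acts as $\operatorname{diag}(\varpi1_i,\varpi^{-1}1_{m-i})$. By Proposition \ref{fin}(4), there is $T_i\in S_B$ such that $T_i(aX^{d(m-2i)})$ annihilates $\mathcal R_i$.

The element $\mathcal Q=\prod_{i\geq1}T_i(aX^{d(m-2i)})$ maps $r_PI(X,\theta)$ into $\mathcal R_0$. Modulo $T_0(aX^{dm})$ and any one factor of $\mathcal Q$, the variable $X$ is bounded over $B$. So modulo $T_0(aX^{dm})$, the element $\mathcal Q$ divides an element of $S_B$. It follows that $\mathcal Q$ is invertible on $S_B^{-1}\mathcal R_0$. Hence $(\mathcal Q|_{\mathcal R_0})^{-1}\mathcal Q$ is the unique equivariant projection of $S_B^{-1}r_PI(X,\theta)$ onto $S_B^{-1}\mathcal R_0$, and Frobenius reciprocity gives $\MM$. Given a morphism or a base change, we can use the same $T_i$ on both sides. This gives the compatibilities.

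(2) We first prove injectivity on fibers. Let $\kappa$ be a residue field of $B\langle X\rangle$, and let $\overline B$ and $x$ be the images of $B$ and $X$ in it. Then $x$ is not bounded over $\overline B$. So for one of $y=x^{\pm1}$, the element $y$ is not a unit in the noetherian domain $\overline B[y]$. A noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field. Hence $\kappa$ has a discrete valuation ring $\OO\supseteq\overline B$ with $x\notin\OO^\times$.

The representation $\theta\otimes_B\kappa$ has finite length \cite[II.5.10]{Vig}. After a finite extension of $\kappa$, each of its constituents embeds in a representation $\theta'$ induced from an absolutely irreducible cuspidal representation $\sigma$ of a Levi subgroup of $M$. The central character of $\sigma$ has values in $\OO^\times$ by Proposition \ref{fin}(4). So for $\theta'$ and for all subquotients of $\theta\otimes_B\kappa$ we may take $T_i\in S_\OO$ in (1). No element of $S_\OO$ vanishes at $x$. Therefore $\MM$ specializes to an operator $\MM_x$ which is functorial in these representations.

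For $\theta'$, and after restriction to $H^\circ$, the operator $\MM_x$ is a composite of operators induced from rank one (\cite[\S7]{Dat05}). They are indexed by the reduced roots in $U$ of the split center of the Levi subgroup carrying $\sigma$. For each of these roots, $\nu_x$ takes the value $x^j$, with $j\ne0$, on the element $a$ of Lemma \ref{rankone}. By that lemma $\MM_x$ is injective for $\theta'$. By exactness of induction it is injective for $\theta\otimes_B\kappa$.

The same holds for the operator $\MM'$ attached to $(X^{-1},\theta^w)$. As $w^2\in M$, we may view $\MM'\MM$ as an endomorphism of $S_B^{-1}I(X,\theta)$. For an open pro-$p$ subgroup $K$, the $K$-fixed vectors form a finite $B\langle X\rangle$-module. On every fiber of this module $\MM'\MM$ is injective, hence surjective. By Nakayama's lemma $\MM'\MM$ is surjective on the module, and hence bijective. By symmetry $\MM\MM'$ is bijective too.
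\end{proof}

\section{Functional Equation}

Theorem \ref{rat} applies equally to $I(X^{-1},\theta^w)$, and $S$ is stable under $X\mapsto X^{-1}$. So for $V$ of depth at most $r$ we can regard both $Z(X,f,v)$ and $Z(X^{-1},\MM f,v)$ as elements of $V\langle X\rangle$.

\begin{theorem}\label{fe}
There is a unique $\Gamma(X,\theta)\in\z_r(G,B)\langle X\rangle$ such that
$$Z(X^{-1},\MM f,v)=\Gamma(X,\theta)Z(X,f,v)$$
for all smooth $B[G]$-modules $V$ of depth at most $r$, all $v\in V$ and all $f\in I(X,\theta)$. It is a unit, and it commutes with base change to noetherian $B$-algebras. If a map $\theta\to\theta'$ of modules of type $(k,n)$ induces an isomorphism on $J$, then $\Gamma(X,\theta)=\Gamma(X,\theta')$.
\end{theorem}
\begin{proof}
By Theorem \ref{rat} and Proposition \ref{int}, $\MM$ induces a $B[X^{\pm1}]$-linear automorphism $\mu$ of $e_r\HH\langle X\rangle$ with $\mu(e_r\varphi_f)=e_r\varphi_{\MM f}$. The modules $\theta$ and $\theta^w$ have the same character $\chi$. So by \eqref{equiv}, $\mu$ commutes with left and right translations. It is therefore an automorphism of $\HH$-bimodules.

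Choose $K$ such that $e_re_K$ generates the bimodule $e_r\HH$. Then $\mu(e_re_K)$ lies in $e_r\HH_B(G,K)\langle X\rangle$ and commutes with $\HH_B(G,K)$. The elements of $S$ are central and are not zero divisors. So after clearing denominators, all coefficients of $\mu(e_re_K)$ are central in $e_r\HH_B(G,K)$. Thus $\mu$ is multiplication by an element $\Gamma(X,\theta)$ of $\z_r(G,B)\langle X\rangle$. The same argument applies to $\mu^{-1}$, so this element is a unit. The functional equation follows by applying
\begin{equation}\label{univfe}
e_r\varphi_{\MM f}=\Gamma(X,\theta)\,e_r\varphi_f
\end{equation}
to $v$. Conversely, the functional equation for $V=e_r\HH$ implies \eqref{univfe}.

By Proposition \ref{filtration}(1) there is an $f$ with $\varphi_f=e_K$, and \eqref{univfe} for this $f$ determines $\Gamma(X,\theta)$. The identity $\varphi_f=e_K$ is preserved by base change. It is also preserved by a map $\theta\to\theta'$ as in the statement, if we choose the forms $\lambda$ compatibly. Since rescaling $\lambda$ does not change $\Gamma$, the remaining claims follow from Proposition \ref{int}(1).
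\end{proof}

\begin{remark}
Let $\pi$ be an $A[G]$-module with $\widetilde\pi$ admissible and finitely generated, and let $V=\pi\otimes_R\chi$. The pairing with $\widetilde\pi$ factors through some $e_rV$. The center acts on this pairing through endomorphisms of $\widetilde\pi\otimes_RB$, which are integral over $A\otimes_RB$. Hence for scalar zeta integrals we may replace $\mathcal P$ by an element of $S_{A\otimes_RB}$. If the canonical pairing is a basis of the module of invariant pairings, the center acts on it through a homomorphism to $A\otimes_RB$. In this way we recover Theorems 8.1 and 10.1 of \cite{G2}, up to the choice of $w$.
\end{remark}

\section{The Normalized $\gamma$-Factor}

In this section $D=E$. Put $\Gamma_r=\Gamma(X,\Theta_r)$. By Proposition \ref{fin}(1) and Theorem \ref{fe}, this is a unit of $(\z_r(G)\otimes\ZZ_r)\langle X\rangle$. It is universal in the following sense. Let $\theta$ be of type $(k,n)$ over $B$, and suppose that $\alpha_\theta$ factors through $\ZZ_r$. Applying Theorem \ref{speh}(3) to $\theta$ and $\Theta_r\otimes_{\ZZ_r}B$, and then Theorem \ref{fe}, we obtain
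\begin{equation}\label{universal}
\Gamma(X,\theta)=(1\otimes\alpha_\theta)(\Gamma_r)\quad\text{in }\z_r(G,B)\langle X\rangle.
\end{equation}

A normalizing factor should not depend on the representation of $G$. We may therefore fix it by prescribing the $\gamma$-factor of the trivial representation $\one$. Let $n'$ be $n+1$, $n-1$ or $n$ according as $G$ is symplectic, orthogonal or unitary. The standard Langlands parameter of $\one$ is the sum of the characters
$$|\cdot|_E^{\,j-(n'+1)/2},\qquad1\leq j\leq n',$$
together with the quadratic discriminant character of $W$ if $G$ is orthogonal and $n$ is even. Let $\Xi$ be this list of characters.

The next lemma interpolates the Godement-Jacquet factors. Such interpolations are due to Moss \cite{Moss2} over Witt vectors; see also \cite{GK}. We give a proof over $\ZZ_r$.

\begin{lemma}\label{gj}
There is a unit $\gamma_\one\in\ZZ_r\langle X\rangle$ whose value at $X=q^{1/2-s}$ and an irreducible complex representation $\tau$ of depth at most $r$ is $\prod_{\xi\in\Xi}\gamma(s,\tau\otimes\xi,\psi)$.
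\end{lemma}
\begin{proof}
The characters in $\Xi$ are $R$-valued. After twisting and enlarging $r$, it is enough to treat the single factor $\gamma(s,\tau,\psi)$. Let $K\subseteq\GL_k(E)$ be a sufficiently small principal congruence subgroup, and let $\phi$ be the Fourier transform on $M_k(E)$ of its characteristic function. The functional equation of \cite{GJ} gives, for $\operatorname{Re}s\ll0$,
$$\gamma(s,\tau,\psi)\tau(e_K)=\operatorname{vol}(K)^{-1}\int_{\GL_k(E)}\phi(g)\tau(g^{-1})|\det g|^{(k+1)/2-s}\,dg=\sum_{j\gg-\infty}\tau(h_j)X^{-j}.$$
The elements $h_j\in\HH_R(\GL_k(E),K)$ do not depend on $\tau$. Each $e_rh_j$ acts by a scalar on every $\tau^K$, so it is central. We obtain a series in $\ZZ_r((X^{-1}))$.

The poles of $\gamma(s,\tau,\psi)$ in $X\in\C^\times$ have order at most $k$. They satisfy $q^{-1/2}X^{-1}=\eta(\varpi_E)$, where $\varpi_E$ is a uniformizer of $E$ and $\eta$ is an unramified character in the cuspidal support of $\tau$. Apply Proposition \ref{fin}(4) to the module $\Theta_r$ for $n=1$ and the Levi subgroups of types $(j,1,k-1-j)$. It gives $T\in S_{\ZZ_r}$ whose specialization at $\tau$ vanishes at all these $\eta(\varpi_E)$. The product of our series with $T(q^{-1/2}X^{-1})^k$ is thus a Laurent polynomial at each of the finitely many points \eqref{points}. Hence it is a Laurent polynomial, and the series lies in $\ZZ_r\langle X\rangle$.

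Finally, $g\mapsto{}^tg^{-1}$ induces an automorphism of $\ZZ_r$, and $\gamma(s,\tau,\psi)\gamma(1-s,\widetilde\tau,\psi)=\tau(-1)$. By \eqref{points} the corresponding identity holds in $\ZZ_r\langle X\rangle$. So our element is a unit.
\end{proof}

Let $\Gamma_\one\in\ZZ_r\langle X\rangle$ be the specialization of $\Gamma_r$ at the trivial representation of $G$. It is a unit because $\Gamma_r$ is one. We define
$$c(X)=\gamma_\one\,\Gamma_\one^{-1},\qquad\gamma(X,\psi)=\mathbf i^k\,c(X)\,\Gamma_r,$$
where $\mathbf i=-1\in G$ is viewed as an element of $\z_r(G)$. The factor $\gamma(X,\psi)$ does not depend on the Haar measures. By \eqref{universal}, it does not depend on the choice of $\Theta_r$ and is compatible with increasing $r$.

\begin{theorem}\label{gamma}
The elements $c(X)$ and $\gamma(X,\psi)$ are units, and they have properties \textup{(1)} and \textup{(2)} of Theorem \ref{Cthm}. In \textup{(2)}, for orthogonal $G$, the factor $\gamma(s,\pi\times\tau,\psi)$ is that of any irreducible constituent of $\pi|_{G^\circ}$.
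\end{theorem}
\begin{proof}
Both elements are products of units. Property (1) follows from Theorem \ref{fe} and \eqref{universal}.

For (2) we recall what we use from \cite{CFK}, where $G^\circ$ is a split symplectic or special orthogonal group.
\begin{itemize}
\item To $\tau$ is attached a representation $\theta$ of type $(k,n)$. Its cuspidal support is the union of the twists of that of $\tau$ by $|\det|^{a-(n+1)/2}$ for $1\leq a\leq n$.
\item The $\gamma$-factor is defined as the proportionality factor between the zeta integrals of $\MM f$ and $f$, multiplied by $\pi(\mathbf i)^k$ if $\mathbf i\in G^\circ$, and by a function of $s$, $\tau$ and $\psi$ that is independent of $\pi$.
\item The $\gamma$-factor is unchanged when $\pi$ is replaced by $\widetilde\pi$. It is multiplicative in $\pi$, with Rankin-Selberg factors for the general linear blocks. In particular $\gamma(s,\one\times\tau,\psi)=\prod_{\xi\in\Xi}\gamma(s,\tau\otimes\xi,\psi)$.
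\end{itemize}
A cuspidal support is determined by the union of its twists by $|\det|^{a-(n+1)/2}$. So the first point and Theorem \ref{speh}(1) give $\alpha_\theta=\alpha_\tau$. By \eqref{universal}, the specialization $\Gamma(X,\pi,\tau)$ of $\Gamma_r$ is the factor in our functional equation for $\pi$ and $\theta$.

For sections supported on $H^\circ$, our series at $X=q^{1/2-s}$ is the zeta integral of \cite{CFK} for $\widetilde\pi$, written without coordinates as in \cite{Cai}, and $\MM$ is the standard intertwining operator. If $G$ is orthogonal and $kn$ is odd, then $\mathbf i\notin G^\circ$ and $\MM f$ is supported on the other component of $H$. In this case we translate it back by $\iota(1,\mathbf i)$, which contributes the factor $\pi(\mathbf i)=\pi(\mathbf i)^k$. In all cases we obtain
$$\gamma(s,\pi\times\tau,\psi)=c'(s,\tau)\,\pi(\mathbf i)^k\,\Gamma(q^{1/2-s},\pi,\tau),$$
where $c'$ is independent of $\pi$. Taking $\pi=\one$ and using Lemma \ref{gj}, we see that $c'(s,\tau)$ is the specialization of $c(X)$. This proves the interpolation property.

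The irreducible complex representations of $G$ separate the elements of its Hecke algebra \cite[2.20]{BZ76}. Together with \eqref{points}, this shows that the pairs $(\pi,\tau)$ separate the elements of $\z_r(G)\otimes\ZZ_r$. Uniqueness follows.
\end{proof}

Let $\pi$ be an $A[G]$-module of depth at most $r$ on which $\z_r(G)$ acts by scalars, for example one that satisfies Schur's lemma. For $\tau$ of type $(k,1)$ over $B$, specialization gives a unit
$$\gamma(X,\pi\times\tau,\psi)\in(A\otimes_RB)\langle X\rangle,$$
and its formation commutes with base change. We record the case of fields.

\begin{corollary}\label{modl}
Let $\ell\neq p$ and fix a homomorphism $R\to\overline{\mathbb Z}_\ell$. Every irreducible $\overline{\mathbb F}_\ell$-representation $\overline\pi$ of $G$ and every irreducible generic $\overline{\mathbb F}_\ell$-representation $\overline\tau$ of $\GL_k(E)$ have a factor $\gamma(X,\overline\pi\times\overline\tau,\psi)\in\overline{\mathbb F}_\ell(X)^\times$ which satisfies the normalized functional equation.

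Suppose that $\overline\pi$ and $\overline\tau$ are constituents of the reductions of integral irreducible $\overline{\mathbb Q}_\ell$-representations $\pi$ and $\tau$. Then $\gamma(X,\pi\times\tau,\psi)$ is a unit of $\overline{\mathbb Z}_\ell\langle X\rangle$, and it reduces to $\gamma(X,\overline\pi\times\overline\tau,\psi)$.
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{gamma} for $B=\overline{\mathbb F}_\ell$. For the second, the integral centers preserve all stable lattices in $\pi$ and $\tau$. So they act through homomorphisms to $\overline{\mathbb Z}_\ell$, and the reductions of these homomorphisms give their actions on $\overline\pi$ and $\overline\tau$.
\end{proof}

\end{document}
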